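\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}\newcommand{\A}{\mathbb{A}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}\newcommand{\F}{\mathcal{F}}\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}\newcommand{\N}{\mathcal{N}}\newcommand{\GG}{\mathcal{G}}
\newcommand{\p}{\mathfrak{p}}\newcommand{\txi}{\tilde\xi}
\newcommand{\sX}{\mathsf{X}}\newcommand{\sY}{\mathsf{Y}}\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sL}{\mathsf{L}}\newcommand{\sH}{\mathsf{H}}\newcommand{\sR}{\mathsf{R}}
\newcommand{\sV}{\mathsf{V}}\newcommand{\sC}{\mathsf{C}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
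\DeclareMathOperator{\Fl}{Fl}\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rank}

\begin{document}
\title{Hilbert functions of points on Schubert varieties in\\
two-step flag varieties and symplectic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Our starting point is the theorem of Kodiyalam and Raghavan \cite{KR},
conjectured by Kreiman and Lakshmibai \cite{KL}. It expresses the Hilbert
function at any point of a Schubert variety in the Grassmannian as a count of
monomials. Its proof uses the fact that, in the natural co-ordinates, the
variety is already a cone.

The theorem has since been extended to Lagrangian and maximal orthogonal
Grassmannians \cite{GR,RU}, to cominuscule flag varieties \cite{GK1} (see also
the earlier recursion of \cite{LW}), to ``cominuscule points'' \cite{GK2}, and
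to covexillary Schubert varieties \cite{LY} (see \cite{AIJK} for other classical
types). In all these cases a change of co-ordinates again produces a cone.

In a two-step flag variety $\Fl(a,b;n)$, or a symplectic Grassmannian
$\IG(k,2n)$ with $k<n$, the local equations are homogeneous only for a grading
with weights $1$ and $2$. Passing to the tangent cone is then a true
degeneration. We determine the Hilbert function at every point of every
Schubert variety in
\[
\Fl(1,b;n),\quad \Fl(a,n-1;n),\quad \Fl(a,b;n)\ \ (b-a\le2),\quad
\IG(k,2n)\ \ (k\le3\text{ or }k\ge n-2),
\]
and show that the tangent cones are reduced and Cohen--Macaulay. The case $a=b$
is the Grassmannian. The same formula holds for all $a,b,k$ under a stability
condition on the Schubert variety. It also holds for every Schubert variety in
the complete flag variety, at permutations whose $123$-patterns share their
middle term.

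One would like to have this theorem for all two-step flag varieties. That
statement is false: we exhibit a Schubert variety in $\Fl(10,36;46)$ whose
tangent cone at the identity coset is not Cohen--Macaulay. We do not determine
the Hilbert function in the remaining cases, and we do not know whether the
numerical bounds above are the best possible.

The result is Theorem~\ref{tmain} of \S\ref{stheorem}. In \S\ref{sred} it is
reduced to a proposition on normal cones along a closed orbit of a symmetric
subgroup, and this proposition is proved in \S\ref{sproof}. The interpretation
as a count of monomials and the counterexample are in \S\ref{sinterp}.

The descending induction of \S\ref{sproof} is due to Seshadri \cite{Se}, and we
use it in the form given by Brion \cite{B1,B2}. Brion's criterion excludes
varieties containing an orbit of the group. Such varieties do occur here, so we
treat the closed orbit separately. For related work on Borel orbit closures see
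Achinger--Perrin \cite{AP}, and the appendix of \cite{GKLX}, where Brion's
method is applied to families over a line. Our recursion on simple reflections
is modelled on Knutson's degeneration of Schubert patches \cite{Kn}.

\section{The Theorem}\label{stheorem}
We work over $\C$. Let $G$ be $GL_n$ or $Sp_{2n}$, acting on $V$. Let $T$ be the
diagonal torus and $B$ the Borel subgroup fixing the standard flag
$V_1\subset V_2\subset\cdots$. Let $\F$ be one of the following:
\begin{itemize}
\item the variety $\Fl(a,b;n)$ of pairs $U'\subseteq U''$ of dimensions $a\le b$;
\item the variety $\IG(k,2n)$ of isotropic $k$-planes $U'$, in which case we put
$U''=(U')^\perp$;
\item the complete flag variety $\Fl_n$.
\end{itemize}
For a $T$-fixed point $w$, let $X_w$ be the closure of $Bw$. Every point of
$X_w$ is a $B$-translate of a fixed point $v\le w$, so it is enough to consider
these. Fix $v$ and $w$.

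For a fixed point $z$, let $\Phi_z$ be the set of weights of the cotangent space
at $z$, and $N_z$ the unipotent group with roots $-\Phi_z$. The chart
$\A^z=N_zz\cong\Lie N_z$ has co-ordinates of weights $\gamma\in\Phi_z$. For a
$T$-stable subvariety $X$, define the Laurent polynomial
\[
\xi_X(z)=\operatorname{ch}\C[X\cap\A^z]\cdot\prod_{\gamma\in\Phi_z}(1-e^\gamma).
\]
For a root $\alpha$, define the Demazure operator
\begin{equation}\label{edem}
(D_\alpha\xi)(z)=\frac{\xi(z)-e^\alpha\,s_\alpha\bigl(\xi(s_\alpha z)\bigr)}{1-e^\alpha}.
\end{equation}
The function $\xi_w=\xi_{X_w}$ is known explicitly. It arises from the function
of the $B$-fixed point by applying Demazure operators along a reduced word for
$w$ \cite{KK}.

We attach to $v$ a diagonal matrix $h\in\Lie T$. In the first two cases write
$v=(U'\subseteq U'')$. Then $h$ is $1$ on the basis vectors in $U'$, it is $0$
on the other basis vectors in $U''$, and it is $-1$ on the rest. In $\Fl_n$ we
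consider only permutations $v$ whose increasing subsequences of length three all
have the same middle term $c$ (any letter, if there are none). Then $h_c=0$. For
$i\ne c$ we put $h_i=-1$ if a smaller letter precedes $i$ in $v$, and $h_i=1$
otherwise.

Write $V=W\oplus M$ with $M=\ker h$ and $W=\operatorname{im}h$. Let
$K=G_W\times G_M$ be the stabilizer of $W$ and $M$ in $G$, with Borel subgroup
$B\cap K$. Call a root \emph{compact} if it is a root of $K$. By inspection,
\begin{equation}\label{eweights}
\text{a positive root $\gamma\in\Phi_v$ has $\langle\gamma,h\rangle=2$ if it is
compact, and $\langle\gamma,h\rangle=1$ if not.}
\end{equation}

Put $v_0=v$. As long as $\Phi_{v_{j-1}}$ contains a simple root $\alpha_j$ of
$K$, choose one and put $s_j=s_{\alpha_j}$ and $v_j=s_jv_{j-1}$. Each step
removes one positive compact root. So the process stops at a point $y=v_r$ for
which $\Phi_y$ contains no positive compact root. The roots
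$s_1\cdots s_{j-1}\alpha_j$ are the positive compact roots in $\Phi_v$.

Put $h^{(j)}=s_j\cdots s_1h$. Choose $\eta\in\Lie T$ with
$\langle\gamma,\eta\rangle=1$ for all noncompact $\gamma\in\Phi_y$. In the first
two cases take $\eta=h^{(r)}$. In $\Fl_n$ take $\eta_i=1,0,-1$ according as $i$
precedes, equals or follows $c$ in $y$. Define
\[
\ev(e^\chi)=q^{\langle\chi,\,h^{(r)}+\eta\rangle/2},\qquad
\Theta_j=q+(1-q)D_{\alpha_j}.
\]

\begin{theorem}\label{tmain}
Let $v\le w$, and assume one of the following:
\begin{enumerate}
\item[(1)] $\F=\Fl(a,b;n)$ with $a=1$, or $b=n-1$, or $b-a\le2$;
\item[(2)] $\F=\IG(k,2n)$ with $k\le3$ or $k\ge n-2$;
\item[(3)] $\F$ is any $\Fl(a,b;n)$ or $\IG(k,2n)$, and $X_w$ is stable under $G_M$;
\item[(4)] $\F=\Fl_n$, and the increasing subsequences of length three of $v$
all have the same middle term.
\end{enumerate}
Then the co-ordinate ring $R$ of the tangent cone to $X_w$ at $v$ is reduced and
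Cohen--Macaulay, and
\begin{equation}\label{emain}
\sum_{m\ge0}\dim R(m)\,q^m=
\frac{\ev\bigl((\Theta_r\cdots\Theta_1\xi_w)(y)\bigr)}{(1-q)^{\dim\F}}.
\end{equation}
\end{theorem}

Condition (3) holds when $X_w$ is defined by rank conditions relative to spaces
$V_i$ each of which contains $M$ or lies in $W$. The Cohen--Macaulay property
gives these cases of the nonnegativity conjecture of Li and Yong \cite{LY}:

\begin{corollary}
Under the hypotheses of Theorem~\ref{tmain}, the $h$-polynomial of $X_w$ at $v$
has nonnegative coefficients.
\end{corollary}

\section{Reduction of the proof to normal cones}\label{sred}
The orbit $Y=Kv$ is closed, since the stabilizer of $v$ contains a Borel
subgroup of $K$. The group $K$ is the centralizer of the involution
$\theta\in T$ that is $-1$ on $W$ and $1$ on $M$, and $Y$ is a component of
$\F^\theta$. Hence, in the chart at a fixed point of $Y$, the ideal $I$ of $Y$
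is generated by the noncompact co-ordinates. All these charts lie in the open
set $\F^\circ=K\A^y$.

In case (3) put $\Gamma=G_W$ and $H_0=G_M$. In the other cases put $\Gamma=K$
and $H_0=1$. Let $B_\Gamma=B\cap\Gamma$ and $H=B_\Gamma\times H_0$. The
$\alpha_j$ are simple roots of $\Gamma$. A \emph{stable subvariety} will mean a
closed irreducible $H$-stable subset of $\F^\circ$, such as $X_w\cap\F^\circ$.
If $X$ is stable, so is $P_\alpha X$ for every minimal parabolic subgroup
$P_\alpha\supset B_\Gamma$ of $\Gamma$.

For stable $X$, consider the deformation to the normal cone and its special
fibre:
\[
\D X=\operatorname{Spec}\bigoplus_{i\in\mathbb Z}I^i\OO_X\,t^{-i},\qquad
\N X=\operatorname{Spec}\bigoplus_{i\ge0}I^i\OO_X/I^{i+1}\OO_X .
\]
Here $I^i=\OO$ for $i\le0$. The variety $\D X$ is the closure of $X\times\Gm$ in
$\D\F^\circ$. The scheme $\N X$ lies in the normal bundle of $Y$, where $\Gm$
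scales the fibres. For a fixed point $z\in Y$, define $\txi_X(z)$ like
$\xi_X(z)$, but for $\N X$ and the torus $T\times\Gm$. Thus a noncompact
co-ordinate has character $ue^\gamma$. Setting $u=1$ in $\txi_X(z)$ gives
$\xi_X(z)$.

Define ring homomorphisms $\epsilon_j$ by
$\epsilon_j(e^\chi)=q^{\langle\chi,h^{(j)}\rangle/2}$ and $\epsilon_j(u)=q^{1/2}$.

\begin{lemma}\label{lv}
The tangent cone to $X_w$ at $v$ is isomorphic to the part of $\N X_w$ over
$\A^v$. Its Hilbert series is $\epsilon_0(\txi_{X_w}(v))/(1-q)^{\dim\F}$.
\end{lemma}
\begin{proof}
Multiplication gives a $T$-equivariant isomorphism
$X_w\cap\A^v\cong(N_v\cap B)\times X'$. Here $X'$ lies in the affine space whose
co-ordinates are the positive roots in $\Phi_v$. The isomorphism respects
$\theta$-fixed loci, so it is enough to consider $X'$.

By \eqref{eweights}, the ideal of $X'$ is homogeneous when noncompact variables
have weight $1$ and compact ones weight $2$. A monomial of weight $d$ and of
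degree $i$ in the noncompact variables has total degree $(d+i)/2$. So a
weighted homogeneous polynomial has the same lowest form for the $I$-adic
filtration as for the powers of the maximal ideal. The two initial ideals
therefore agree. Finally, $\epsilon_0$ sends the character of each co-ordinate
of $X'$ to $q$.
\end{proof}

Let $L\subseteq K$ be the Levi subgroup containing $T$ of the stabilizer of $y$.
Let $\p$ be the noncompact part of $\Lie N_y$.

\begin{lemma}\label{ly}
For stable $X$ we have $X\cap\A^y\cong(N_y\cap K)\times C_X$, where
$C_X\subseteq\p$ is empty or a closed irreducible $(H\cap L)$-stable cone. Over
$\A^y$ we have $\D X\cong(N_y\cap K)\times C_X\times\A^1$, and
$\epsilon_r(\txi_X(y))=\ev(\xi_X(y))$.
\end{lemma}
\begin{proof}
The map $(N_y\cap K)\times\p\to N_y$, $(g,x)\mapsto n=g\exp x$, is an
$L$-equivariant isomorphism. Its inverse is determined by
$\exp2x=\theta(n)^{-1}n$. By the choice of $y$ we have $N_y\cap K\subseteq H$,
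which gives the product decomposition. Since $\eta$ acts on $\p$ by a nonzero
scalar, $C_X$ is a cone, and the $I$-adic grading is the grading by $\eta$. Thus
$\txi_X(y)$ arises from $\xi_X(y)$ by $e^\chi\mapsto
u^{\langle\chi,\eta\rangle}e^\chi$.
\end{proof}

The following proposition is the heart of the matter.

\begin{proposition}\label{pkey}
Under the hypotheses of Theorem~\ref{tmain}, let $X$ be a stable subvariety.
Then $\N X$ is reduced and Cohen--Macaulay, and
$\txi_{P_\alpha X}=D_\alpha\txi_X$ for every simple root $\alpha$ of $\Gamma$.
\end{proposition}

We first deduce the theorem from it. The assertions on $R$ follow from
Lemma~\ref{lv}. Next, rearranging \eqref{edem} at $z=v_j$ gives
\[
\txi_X(v_{j-1})=e^{\alpha_j}s_j\bigl(\txi_X(v_j)\bigr)
+(1-e^{\alpha_j})\,s_j\bigl(\txi_{P_{\alpha_j}X}(v_j)\bigr).
\]
We have $\epsilon_{j-1}s_j=\epsilon_j$, and $\epsilon_{j-1}(e^{\alpha_j})=q$ by
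\eqref{eweights}. For $J=\{j_1<\dots<j_p\}\subseteq\{1,\dots,r\}$, put
$X_J=P_{\alpha_{j_p}}\cdots P_{\alpha_{j_1}}X_w$. Iterating and using
Lemma~\ref{ly}, we obtain
\begin{equation}\label{esum}
\epsilon_0\bigl(\txi_{X_w}(v)\bigr)=\sum_Jq^{r-|J|}(1-q)^{|J|}\ev\bigl(\xi_{X_J}(y)\bigr).
\end{equation}
At $u=1$ the proposition gives
$\xi_{X_J}=D_{\alpha_{j_p}}\cdots D_{\alpha_{j_1}}\xi_w$ on the fixed points of
$Y$. So \eqref{esum} is the numerator in \eqref{emain}, and Lemma~\ref{lv}
completes the proof.

\section{The Proof}\label{sproof}
\subsection{Preparation}
In this subsection $\Gamma$ is any connected reductive group with Borel subgroup
$B_\Gamma$, and $H_0$ is any connected group. We let $\Gamma\times H_0$ act on a
variety $\Omega$ and put $H=B_\Gamma\times H_0$. Subvarieties are closed and
irreducible.

For an $H$-stable subvariety $Z$ and a simple root $\alpha$, consider
\[
\pi:P_\alpha\times^{B_\Gamma}Z\longrightarrow P_\alpha Z .
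\]
The source is closed in $\PP^1\times P_\alpha Z$. Hence $R^i\pi_*=0$ for
$i\ge2$, and $R^1\pi_*\OO=0$. We say that $P_\alpha$ \emph{raises} $Z$ if
$P_\alpha Z\ne Z$. Then $\pi$ is generically finite. If no $P_\alpha$ raises
$Z$, then $Z$ is $\Gamma$-stable.

A coherent $B_\Gamma$-linearized sheaf $\GG$ on $Z$ induces a sheaf $\GG'$ on
the source of $\pi$. We have
\begin{equation}\label{enonzero}
\pi_*\GG'\neq0\quad\text{if $P_\alpha$ raises a component of the support of $\GG$.}
\end{equation}
Indeed, the sections supported on that component induce a nonzero subsheaf of
$\GG'$ whose support is generically finite over its image.

Call an action on $\PP^1$ \emph{dihedral} if its image in $PGL_2$ is the
normalizer of a maximal torus.

\begin{lemma}\label{lbir}
Suppose that $P_\alpha$ raises $Z$ and that $P_\alpha Z$ has a dense $H$-orbit.
Then $Z$ has a dense $H$-orbit $Hx$. The map $\pi$ is birational unless the
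stabilizer $S$ of $x$ in $H'=P_\alpha\times H_0$ acts dihedrally on
$H'/H=\PP^1$.
\end{lemma}
\begin{proof}
For general $x\in Z$, the orbit $H'x$ meets the dense $H$-orbit of $P_\alpha Z$.
As $\dim H'x\le\dim Hx+1$, the orbit $Hx$ is dense in $Z$.

Generically $\pi$ is the map $H'/(S\cap H)\to H'/S$. Its degree is the size of
the $S$-orbit of the base point of $H'/H$. Also $S$ has a dense orbit on $H'/H$,
because $H$ has one on $H'/S$. An infinite closed subgroup of $PGL_2$ with a
finite orbit of more than one point is the normalizer of a maximal torus.
\end{proof}

In type A our stabilizers will be unit groups of endomorphism algebras. They are
connected, hence never dihedral. In type C we use the next lemma.

\begin{lemma}\label{lsymp}
Let $\mathcal V$ be a symplectic space with a family of subspaces closed under
$\perp$. Suppose that the stabilizer $S\subseteq Sp(\mathcal V)$ of the family
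acts dihedrally on $\PP(\Lambda)$, where $\Lambda$ is a two-dimensional quotient
of one member by another. Then there is an orthogonal projection $e$ onto a
nondegenerate subspace $U$, preserving every member, such that:
\begin{enumerate}
\item[(a)] $e$ has rank $1$ on $\Lambda$, rank at most $1$ on every
two-dimensional quotient of members, and rank $0$ on every one-dimensional one;
\item[(b)] every endomorphism of $U$ preserving the intersections of $U$ with
the members has a single eigenvalue.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be the algebra of endomorphisms preserving all members. It is stable
under the adjoint $*$, and $S=\{g\in A\mid g^*g=1\}$. The $A$-module $\Lambda$
is simple, so $\End\Lambda$ is a factor of $A/\operatorname{rad}A$. A solution
of $g^*g=1$ modulo the radical lifts to $S$: replace any lift $g$ by
$g(g^*g)^{-1/2}$.

Suppose that $*$ moved the factor $\End\Lambda$, or induced the symplectic
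involution on it. Then the image of $S$ would contain $SL(\Lambda)$, contrary to
hypothesis. So $*$ induces an orthogonal involution, and it fixes an idempotent
of rank one in this factor. Lift the idempotent to a self-adjoint element of
$A$, and then, by taking a polynomial in that element, to an idempotent $e=e^*$.
This $e$ kills every simple module not isomorphic to $\Lambda$, which gives (a).
The algebra $eAe$ is local, which gives (b).
\end{proof}

Note that (b) fails if $U$ is a plane in which the members cut out at most two
lines. Note also that a line in a symplectic plane is its own orthogonal.

\begin{lemma}\label{ldescent}
Let $\mathcal C$ be a family of $H$-stable subvarieties of $\Omega$, closed
under raising, with $\pi$ birational at every raising. Let $o$ be a point lying
in every nonempty closed $(\Gamma\times H_0)$-stable subset of $\Omega$. If
every member through $o$ has rational singularities at $o$, then all members
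have rational singularities.
\end{lemma}
\begin{proof}
We follow \cite{B1,B2} and use descending induction on the dimension of
$Z\in\mathcal C$. Take a $B_\Gamma$-equivariant resolution $f:\hat Z\to Z$. Put
$\GG_0=f_*\OO/\OO_Z$ and $\GG_i=R^if_*\OO$ for $i>0$. The union of their
supports is the non-rational locus of $Z$.

Suppose this locus has a component $\Sigma$. It is $H$-stable and misses $o$, so
some $P_\alpha$ raises it. A connected group preserving $Z$ preserves $\Sigma$,
so $P_\alpha$ also raises $Z$. By induction $P_\alpha Z$ has rational
singularities, and it is resolved by $P_\alpha\times^{B_\Gamma}\hat Z$.

Since $R^2\pi_*=0$, the Leray spectral sequence gives $\pi_*\GG_i'=0$ for $i>0$.
Since $P_\alpha Z$ is normal and $R^1\pi_*\OO=0$, we also get $\pi_*\GG'_0=0$.
This contradicts \eqref{enonzero}.
\end{proof}

\subsection{The cones at $y$}
In cases (1)--(3), let $E$ and $F$ be the eigenspaces of $h^{(r)}$ for $1$ and
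$-1$. Then
\[
\p=\Hom(E,M)\oplus\Hom(M,F)\ \text{ in type A},\qquad \p=\Hom(E,M)\ \text{ in type C}.
\]
The group $H\cap L$ is $B_E\times H_M\times B_F$, without the last factor in
type C. Here $B_E$ and $B_F$ are Borel subgroups of $GL(E)$ and $GL(F)$. The
group $H_M$ is $G_M$ in case (3), and a Borel subgroup of $G_M$ otherwise.

We need the following part of the classification of multiplicity-free modules
\cite{Kac,BR}. A Borel subgroup of $L$ has a dense orbit on $\p$, and hence
finitely many orbits, in these cases:
\begin{itemize}
\item type A, if $\dim E=1$, or $\dim F=1$, or $\dim M\le2$;
\item type C, if $\dim E\le3$ or $\dim M\le4$.
\end{itemize}

\begin{proposition}\label{pcones}
Under the hypotheses of Theorem~\ref{tmain}, the group $H\cap L$ has finitely
many orbits on $\p$, and each orbit closure $C$ has rational singularities.
\end{proposition}
\begin{proof}
In case (4) the weights of $\p$ are linearly independent, so the orbit closures
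are co-ordinate subspaces. In the other cases we construct new data $\Omega$,
$\Gamma$, $H_0$ with finitely many $H$-orbits, and an $H$-stable subvariety of
$\Omega$ that is smooth and surjective over $C$. (Fulton \cite{Fu} uses this
device for matrix Schubert varieties.) By Lemmas \ref{lbir} and \ref{ldescent},
it then suffices to exclude dihedral stabilizers in type C and to find the point
$o$.

\emph{Case I: $\dim M\le2$ in type A, or $\dim M\le4$ in type C, or $H_M=G_M$.}
Let $\Omega$ consist of the pairs of a surjection $x:E\oplus M\to M$ and an
injection $x':M\to M\oplus F$. Let $\Gamma=GL(E\oplus M)\times GL(M\oplus F)$
and $H_0=H_M$. In type C omit $x'$ and the second factor. Choose $B_\Gamma$ to
preserve $E\subset E\oplus M$ and $M\subset M\oplus F$, inducing $B_E$ and
$B_F$. The projection $\Omega\to\p$ is equivariant, smooth and surjective, with
irreducible fibres. We take the preimage of $C$.

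If $H_M$ is a Borel subgroup, there are finitely many $H$-orbits by the list
above. If $H_M=G_M$, the $H_M$-orbits are classified by the matrix $x'x$ in type
A, and by the pull-back under $x$ of the symplectic form in type C. On matrices
and on skew forms, $B_\Gamma$ has finitely many orbits. This also proves the
finiteness on $\p$ in case (3). As $\Gamma$ is transitive on $\Omega$, we may
take $o$ in the open $H$-orbit.

In type C we have $P_\alpha/B_\Gamma=\PP(\Lambda)$, where $\Lambda$ is a step of
the flag of $E\oplus M$ fixed by $P_\alpha$. If $\ker x$ cuts out a line in
$\Lambda$, then $S$ fixes that line. If it cuts out all of $\Lambda$, then $S$
induces $GL(\Lambda)$. Otherwise $\Lambda$ is a step of the image flag in $M$,
and $S$ acts on it as the stabilizer of that flag in $H_M$.

For a Borel subgroup this action is triangular. For $H_M=Sp(M)$, apply
Lemma~\ref{lsymp} to the image flag and its orthogonal. Two chains of subspaces
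have a common adapted basis, so (b) forces $\dim U=1$. This is impossible for a
nondegenerate subspace. Thus $S$ is never dihedral.

\emph{Case II: type A with $\dim E=1$.} The case $\dim F=1$ is dual. Let
$\Omega$ consist of the pairs of a vector $x\in M$ and an injection
$x':M\to M\oplus F$. Let $\Gamma=GL(M)\times GL(M\oplus F)$ and $H_0=GL(E)$, and
take the preimage of $C$ as before. There are finitely many $H$-orbits, by the
list. Every nonempty closed $(\Gamma\times H_0)$-stable subset contains the
locus $x=0$.

Take $o=(0,x'_0)$, with $x'_0$ a partial permutation matrix in the open
$B_\Gamma$-orbit. The stabilizer of $x'_0$ is connected, and its image in
$GL(M)$ contains the diagonal torus. So, over the open orbit, an $H$-stable
subvariety through $o$ is a bundle whose fibre is a co-ordinate subspace of $M$.
It is therefore smooth at $o$.

\emph{Case III: type C with $\dim E\le3$.} Let $\hat M=Q\oplus M\oplus Q^*$ be
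symplectic, with $Q$ isotropic and $\dim Q=\dim E$. Give it an isotropic flag
that runs through $Q$ and then follows the flag of $M$. Let $\Omega$ be the set
of injections $x:E\to\hat M$, let $\Gamma=GL(E)\times Sp(\hat M)$, and let
$H_0=1$. There are finitely many $H$-orbits, by the list. The injections into
$Q\oplus M$ whose $M$-component lies in $C$ form the required subvariety.

By Witt's theorem the $\Gamma$-orbits are classified by the rank of the
pulled-back form. Each has the isotropic injections in its closure. On the open
set where the $Q^*$-component of $x$ is invertible, the unipotent radical of the
stabilizer of $Q$ acts freely. The quotient is
$\operatorname{Iso}(E,Q^*)\times\bigwedge^2E^*$, through that component and the
pulled-back form. Take for $o$ the permutation matrix $E\to Q^*$ in the open
double coset. As in Case II, an $H$-stable subvariety through $o$ is locally a
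bundle whose fibre is a torus-stable subvariety of $\bigwedge^2E^*$. The weights
of $\bigwedge^2E^*$ are linearly independent, so this fibre is linear.

If $\alpha$ is a root of $GL(E)$, then $S$ acts on $\Lambda$ through a Borel
subgroup of $Sp(\hat M)$, so triangularly. If $\alpha$ is a root of
$Sp(\hat M)$, apply Lemma~\ref{lsymp} to the flag fixed by $P_\alpha$, the image
under $x$ of the flag of $E$, and their orthogonals. By (a), $U$ is a plane. The
members cut out at most two lines in it, contradicting (b).
\end{proof}

\subsection{Proof of Proposition~\ref{pkey}}
We return to the notation of \S\ref{sred}. A nonempty closed $K$-stable subset
of $\F^\circ$ meets $\A^y$. So a $K$-stable subvariety has a dense $H$-orbit, by
Lemma~\ref{ly} and Proposition~\ref{pcones}. By Lemma~\ref{lbir} and descending
induction, every stable subvariety has one.

\emph{Raising is birational.} In type A the stabilizers are connected. In type C
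let $x\in\F^\circ$ be an isotropic subspace, and suppose that its stabilizer is
dihedral. Apply Lemma~\ref{lsymp} to the family generated under $\perp$ by $W$,
$M$, $x$ and the flags in $W$ and $M$ fixed by $P_\alpha\times H_0$.

If $H_0=1$, then $U$ is a plane by (a). The members cut out at most two lines in
it, one from the flags and one from $x$. This contradicts (b).

If $H_0=Sp(M)$, then $U=U_W\oplus U_M$ with $U_W\subseteq W$ a plane. On
$\F^\circ$ we have $x\cap M=0$. So $x\cap U$ is the graph of a map
$\varphi:U_0\to U_M$ with $U_0\subseteq U_W$, and $\varphi$ reverses the sign of
the form. Hence $\varphi$ is zero or injective. Choose $g\in Sp(U_W)$ with two
eigenvalues, preserving $U_0$ and the line cut out by the flag. By Witt's
theorem there is $g'\in Sp(U_M)$ with $g'\varphi=\varphi g$ on $U_0$. Then
$g\oplus g'$ contradicts (b).

\emph{Singularities.} Let $K\times\Gm$ act on $\Omega=\D\F^\circ$, and let $o$
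be the point $y$ of the zero section of the special fibre. A one-parameter
subgroup of $T\times\Gm$ contracts the part of $\Omega$ over $\A^y$ to $o$, and
the $K$-translates of this part cover $\Omega$. So $o$ lies in every nonempty
closed $(K\times\Gm)$-stable subset.

We have $P_\alpha\D X=\D(P_\alpha X)$. Raising $\D X$ is birational, since this
holds over $t\ne0$. By Lemma~\ref{ly} and Proposition~\ref{pcones}, each $\D X$
through $o$ has rational singularities at $o$. Lemma~\ref{ldescent}, with
$H_0\times\Gm$ in place of $H_0$, now shows that every $\D X$ has rational
singularities. In particular $\D X$ is Cohen--Macaulay, and so is its Cartier
divisor $\N X$.

\emph{The Demazure formula.} The map
$\pi:P_\alpha\times^{B_\Gamma}\D X\to\D(P_\alpha X)$ is either a $\PP^1$-bundle
or birational onto a normal variety. In both cases $R\pi_*\OO=\OO$. Since $t$ is
a nonzerodivisor on source and target, we get
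\begin{equation}\label{epush}
R\pi_*\,\OO_{P_\alpha\times^{B_\Gamma}\N X}=\OO_{\N(P_\alpha X)}.
\end{equation}
Take classes in the $(T\times\Gm)$-equivariant $K$-theory of the normal bundle
of $Y$, and restrict to a fixed point $z$. Localization at the two fixed points
of $P_\alpha/B_\Gamma$ turns the left side into
\[
\frac{\txi_X(z)}{1-e^\alpha}+\frac{s_\alpha(\txi_X(s_\alpha z))}{1-e^{-\alpha}}
=(D_\alpha\txi_X)(z).
\]
The right side becomes $\txi_{P_\alpha X}(z)$.

\emph{Reducedness.} We use descending induction once more. Let $\GG$ be the
nilradical of $\OO_{\N X}$. By Lemma~\ref{ly} its support misses $o$. If
$\GG\ne0$, some $P_\alpha$ therefore raises a component of the support, and so
raises $X$. By \eqref{enonzero} and \eqref{epush}, $\pi_*\GG'$ is a nonzero
nilpotent ideal on $\N(P_\alpha X)$. This contradicts the induction hypothesis,
and the proof is complete.\qed

\section{Interpretations}\label{sinterp}
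\begin{example}
In $\Fl(2,4;6)$, let $X_w$ be defined by $U'\cap V_4\ne0$ and
$U''\cap V_2\neq0$. Let $v$ be the identity coset, so that
$W=\langle e_1,e_2,e_5,e_6\rangle$. We may take
\[
\alpha_1=\alpha_4=\varepsilon_2-\varepsilon_5,\qquad
\alpha_2=\varepsilon_1-\varepsilon_2,\qquad\alpha_3=\varepsilon_5-\varepsilon_6 .
\]
At the point of $Y$ with $U'=\langle e_i,e_j\rangle$ we have
$\xi_w=(1-e^{\varepsilon_i+\varepsilon_j-\varepsilon_5-\varepsilon_6})^2$. Then
\[
(\Theta_4\Theta_3\Theta_2\Theta_1\xi_w)(y)=1-q^2-q(1-q^2)\,e^{\varepsilon_5-\varepsilon_2},
\]
so the Hilbert series is $(1-q^2)(1-q^3)/(1-q)^{12}$. This can be checked
directly. The local equations are $\det\sZ=\det(\sZ-\sY\sX)=0$ in three
$2\times2$ matrices. The tangent cone is cut out by $\det\sZ$ and the cubic
$\operatorname{tr}(\operatorname{adj}(\sZ)\sY\sX)$.
\end{example}

\subsection{Counting monomials}
In cases (1)--(3), take variables $z_1,\dots,z_{\dim Y}$. For a monomial $\mu$
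in them, let $J(\mu)$ be the set of $j\le r$ with $z_j\nmid\mu$. Write $C_J$ for
the cone $C_{X_J}$. Since $\ev(\xi_{X_J}(y))/(1-q)^{\dim\p}$ is the Hilbert
series of $C_J$, formula \eqref{esum} has the form without signs
\begin{equation}\label{epos}
\dim R(m)=\sum_\mu\dim\C[C_{J(\mu)}]_{m-\deg\mu}.
\end{equation}

When $b-a\le1$, this is a count of monomials governed by the Bruhat order.
Adjoin a variable $x_\gamma$ for each noncompact $\gamma\in\Phi_y$. Let
$\Sigma(\mu)$ be the set of products $s_{j_p}\cdots s_{j_1}$ with
$j_1<\dots<j_p$ in $J(\mu)$, including the empty product. Say that $w$
\emph{admits} a monomial $\mu$ in the $z_j$ and $x_\gamma$ if:
\begin{itemize}
\item some $\sigma\in\Sigma(\mu)$ has $\sigma^{-1}y\le w$; and
\item for each $x_\gamma$ dividing $\mu$, some $\sigma\in\Sigma(\mu)$ has both
$\sigma^{-1}y\le w$ and $\sigma^{-1}s_\gamma y\le w$.
\end{itemize}

\begin{corollary}
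In $\Fl(a,b;n)$ with $b-a\le1$, the dimension of $R(m)$ is the number of
monomials of degree $m$ admitted by $w$.
\end{corollary}
\begin{proof}
The weights of $\p$ are independent, so $C_J$ is empty or a co-ordinate
subspace. Its possible axes are open parts of the $T$-curves joining $y$ to the
points $s_\gamma y$. The variety $X_J$ is the image of a bundle with fibre $X_w$
over a Bott--Samelson variety of $K$. The torus $(\ker\gamma)^\circ$ has the
same fixed points on this base as $T$, since no compact root is trivial on it.

By Borel's fixed point theorem, a point of $X_J$ fixed by this torus therefore
lies in some $\sigma X_w$, with $\sigma$ a subword product for $J$. Conversely,
all these translates lie in $X_J$. A Schubert variety contains a $T$-curve
exactly when it contains both its ends. Now apply \eqref{epos}.
\end{proof}

For $a=b$ there are no variables $x_\gamma$, and we recover the Hilbert function
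of \cite{KR} in the subword form of \cite{Kn}.

\subsection{The limits of the theorem}
The theorem does not extend to orthogonal Grassmannians. For isotropic
$2$-planes, the Schubert divisor has local equation $z^2+(\text{a quartic})$ at
the identity coset, so its tangent cone is not reduced. Nor does the theorem
extend to all two-step flag varieties. The example below also contradicts the
Cohen--Macaulayness conjecture recorded in \cite{LY}.

\begin{proposition}
Let $X_w\subset\Fl(10,36;46)$ be defined by
\[
\dim(U'\cap V_{26+2i})\ge i,\qquad\dim(U''\cap V_{2i})\ge i\qquad(1\le i\le9).
\]
Its tangent cone at the identity coset is not Cohen--Macaulay.
\end{proposition}
\begin{proof}
The conditions define the Schubert variety of the pair of index sets
$\{28,30,\dots,46\}\subset\{1,\dots,46\}\setminus\{1,3,\dots,19\}$. Suppose that
its tangent cone is Cohen--Macaulay.

\emph{Step 1: the generic fibre.} Write $V=E\oplus M\oplus F$, in blocks of
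sizes $10$, $26$, $10$. In the chart, $U'$ is the graph of
$(\sX,\sZ):E\to M\oplus F$, and $U''$ is the graph of
$(\sZ-\sY\sX,\sY):E\oplus M\to F$. Denote the standard flags of the blocks by
subscripts. For generic $\sX$ and $\sY$, the conditions say that the graph
$S\subset E\oplus F$ of $\sZ$ meets each of the following $2i$-dimensional
spaces in dimension at least $i$:
\[
\begin{array}{lll}
i\le5:&\Psi_i=\ker(\text{last $10-2i$ rows of }\sX),&\Psi_i'=\operatorname{graph}(\sY\sX|_{E_{2i}});\\
i\ge5:&\Psi_i=E\oplus F_{2i-10},&\Psi'_i=\operatorname{graph}(\sY\sX)+\sY(M_{2i-10}).
\end{array}
\]
The last eight rows of $\sX$, the first eight columns of $\sY$, and $\sY\sX$ can
be prescribed independently. It follows that a general pair of flags
$(\Psi,\Psi')$ is brought to this form by the stabilizer of $F$ in
$GL(E\oplus F)$. That group acts on the matrices $\sZ$ by affine maps.

For a general pair, put $\Psi_{10}=\Psi'_{10}=E\oplus F$. Then $E\oplus F$ is
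the direct sum of the ten planes $\Pi_i=\Psi_i\cap\Psi'_{11-i}$, and the
conditions say that $S$ is a sum of lines $\ell_i\subset\Pi_i$. So, over an
algebraic closure of $\C(\sX,\sY)$, the generic fibre is $\sR\cap\Hom(E,F)$.
Here $\sR=\prod\PP(\Pi_i)\cong(\PP^1)^{10}$ is a general translate in the
Grassmannian, to which Kleiman's transversality theorem \cite{Kl} applies.

Let $\sV\subset\PP^{100}$ be the closure of this fibre. As in Lemma~\ref{lv},
the tangent cone is defined by the forms of top degree in $\sZ$. After
localization and field extension, its ring becomes the homogeneous co-ordinate
ring of $\sV$ modulo the homogenizing variable. Hence $\sV$ is arithmetically
Cohen--Macaulay of dimension $10$, and $H^2(\sV,\OO(2))=0$.

\emph{Step 2: a resolution.} Let $\tau:S\to E$ be the projection from the
tautological bundle on $\sR$. Put $\sL=\det S^*=\OO(1,\dots,1)$, so that
$K_\sR=-2\sL$. The locus where $\tau$ has corank $s$ has codimension $s^2$, so
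$s\le3$. For $s=3$ it is a smooth curve $\sC$. It is nonempty, since by the
Thom--Porteous formula its class is $42$ times the ninth elementary symmetric
function of the ten hyperplane classes. Its normal bundle is
$\Hom(\ker\tau,\operatorname{coker}\tau)$, of determinant $3\sL$. Thus
$K_\sC=\sL|_\sC$.

Blow up $\sC$, and then the strict transform of the locus of corank at least
$2$. By the theory of complete collineations \cite{Va}, the result $\hat\sR$ is
smooth. It carries smooth transverse divisors $\Delta_1,\Delta_2,\Delta_3$,
corresponding to the three coranks, with
$\sL=\Delta_1+2\Delta_2+3\Delta_3$. The minors of size $9$ generate the ideal of
$\Delta_2+2\Delta_3$. Dividing the adjugate of $\tau$ by this divisor gives a
nowhere vanishing map $\lambda:E\to S$, defined up to scalars. It yields a
birational morphism $\phi:\hat\sR\to\sV$ with
\[
\sH:=\phi^*\OO(1)=\sL-\Delta_2-2\Delta_3 .
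\]

Consider the open subset of $\sV$ on which $\operatorname{im}\lambda$ has
nonzero projection to every $\Pi_i$. There $\lambda$ determines the $\ell_i$, so
this subset is open in the graph closure of $\sR\dashrightarrow\sV$. Shrink it
further by requiring $\rk\tau+\rk\lambda\ge10$, and call the result
$\sV^\circ$. This last condition removes only the images of the intersections
$\Delta_s\cap\Delta_{s'}$. Where it holds, $\hat\sR$ coincides with the graph
closure. Indeed, locally $\tau$ is the direct sum of an identity matrix and an
$s\times s$ matrix $\tau'$, and both spaces are the part of the blow-up of
$\tau'=0$ where $[\tau']$ is invertible. So $\phi$ is an isomorphism over
$\sV^\circ$.

At a point lying on $\Delta_s$ alone, $\operatorname{im}\lambda=S\cap F$. The
locus in $\sR$ where nine of the lines span a space meeting $F$ in dimension at
least $s$ has codimension at least $s(s+1)>s^2$. Hence $\phi^{-1}(\sV^\circ)$
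has complement of codimension at least $2$. Thus $\sV$ is smooth in codimension
one and, being Cohen--Macaulay, is normal. Moreover
$\phi_*\omega_{\hat\sR}=\omega_\sV$. By Kempf's criterion
\cite[Lemma 5.12]{KM}, these properties imply that $\sV$ has rational
singularities. Therefore
\begin{equation}\label{ezero}
H^2(\hat\sR,2\sH)=H^2(\sV,\OO(2))=0 .
\end{equation}

\emph{Step 3: the contradiction.} Since $2\sH-\Delta_1=\sL-\Delta_3$, there is
an exact sequence
\[
H^1(\Delta_1,2\sH)\longrightarrow H^2(\hat\sR,\sL-\Delta_3)\longrightarrow H^2(\hat\sR,2\sH).
\]
The bundle $\sL$ has no higher cohomology on $\sR$. So the middle group is
\[
H^2(\sR,\mathcal I_\sC\otimes\sL)=H^1(\sC,K_\sC)\ne0 .
\]

For the first group, let $\Delta\subset\PP(S)\times\PP(E^*)$ be the variety of
triples $(S,\ell,\psi)$ with $\tau(\ell)=0$ and $\psi\tau=0$. It is smooth, by
Kleiman's theorem. On $\Delta_1$ the map $\lambda$ has rank one, and this gives
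a birational morphism $\Delta_1\to\Delta$. The class $\sH$ is the pull-back of
$\zeta_1+\zeta_2$, where $\zeta_1$ and $\zeta_2$ are the hyperplane classes of
the two factors.

The variety $\Delta$ is the zero locus of a regular section of
$\Hom(S,E)/\Hom(S/\ell,\ker\psi)$. This bundle has first Chern class
$\sL+9\zeta_1+9\zeta_2$. By adjunction,
\[
K_\Delta=-2\sL+(\sL-10\zeta_1)-10\zeta_2+(\sL+9\zeta_1+9\zeta_2)=-\sH .
\]
By Step 2, $\sH$ is nef and big on each component of $\Delta$. The
Kawamata--Viehweg vanishing theorem gives
$H^1(\Delta_1,2\sH)=H^1(\Delta,K_\Delta+3\sH)=0$. Hence
$H^2(\hat\sR,2\sH)\neq0$, contradicting \eqref{ezero}.
\end{proof}

\end{document}
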